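# Minimum Wheeler DFA From Runs of Sorted Prefixes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wheeler automata are labeled graphs that can be indexed for pattern matching much as strings can. To index a language accepted by such an automaton, one would like to build its minimum Wheeler DFA. Becker, Cenzato, Prezza and Puttini (ESA 2026) showed how to do so from the minimum DFA in $O(m_w\log m_w)$ time, where $m_w$ is the number of transitions of the output. Their algorithm repeatedly repairs a partial automaton, and their proof carries seven invariants through three kinds of update.

We give a short proof of the same theorem, using a different algorithm. It grows a sorted set of strings by a single rule and defines the transitions only once, at the end. The Wheeler axioms then hold by construction, and one elementary lemma gives both termination and minimality. The implementation needs only balanced search trees, a stack and an order-maintenance list.

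## 1 Introduction

Searching for a pattern in a labeled graph is believed to require essentially quadratic time [9]. The *Wheeler automata* of Gagie, Manzini and Sirén [10] are an important exception. Their states are ordered consistently with the co-lexicographic order of the strings that reach them, which makes Burrows–Wheeler indexing applicable.

A *Wheeler language* is one accepted by a Wheeler DFA (WDFA) or, equivalently [1], by a Wheeler NFA. Its minimum DFA need not be Wheeler, so Alanko et al. [1] posed the following task.

**Problem 1.** From the minimum DFA $\mathcal D$ of a Wheeler language $\mathcal L$, construct the minimum WDFA $\mathcal D_w$ of $\mathcal L$.

The output can be exponentially larger than the input [1], so running times are measured against the size of the output.

**State of the Art.** Let $\mathcal D$ have $n$ states over $\sigma$ letters, and let $\mathcal D_w$ have $n_w$ states and $m_w$ transitions. Acyclic inputs were handled in $O(m_w\log m_w)$ time in [1]. For arbitrary inputs, D'Agostino, Martincigh and Policriti [7] obtained $O(n^3n_w+n^2\sigma n_w\log n_w)$ time. Becker et al. [5] improved this to the following bound.

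**Theorem 2** ([5]). *Problem 1 can be solved in $O(m_w\log m_w)$ time.*

The algorithm of [5] adds transitions to a Wheeler automaton one at a time, copying states and redirecting transitions when the order is violated. Its analysis verifies seven invariants in each of three cases, and one of these verifications has sixteen subcases. It also uses a characterization of minimum WDFA from [1], linear-time sorting of tries, dynamic rank/select sequences and dynamic partial sums. We know of no other proof of Theorem 2.

**Our Contributions and Techniques.** We give a simpler proof of Theorem 2, for arbitrary topologies and alphabet sizes. As in [5], the algorithm halts exactly when the input language is Wheeler. The only fact we assume from automata theory is the classical Myhill–Nerode theorem.

Several ingredients come from earlier work.

- Alanko et al. [1, 2] identified the states of $\mathcal D_w$ with the maximal co-lexicographic intervals of prefixes that share a last letter and a Myhill–Nerode class. Our *runs* are these intervals computed within a finite sample. Lemma 6, which we prove in full, is essentially the easy direction of their theorem.
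- Building $\mathcal D_w$ from one representative string per state is the approach of [7].
- Our stopping rule is modeled on the closed observation tables of Angluin's learning algorithm [4].
- As in [5], termination follows by counting the states that certain strings reach in a WDFA for $\mathcal L$.
- Sorting strings online with a search tree and an order-maintenance list is a known technique in text indexing [3].

Our contribution is the observation that closing a finite sample with respect to its *own* runs already yields $\mathcal D_w$, after exactly $m_w$ insertions.

**Intuitive Description of our Results.** Color each prefix of $\mathcal L$ by its last letter and the state it reaches in $\mathcal D$. Keep a finite set $T$ of prefixes in co-lexicographic order, starting with the empty string, and cut it into maximal runs of one color. To *expand* a string is to add to $T$ all its one-letter extensions that are prefixes of $\mathcal L$. The algorithm is:

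> While some run contains no expanded string, expand any one string of that run.

At the end, every run contains exactly one expanded string, and these strings are the states. The $a$-transition from $\alpha$ goes to the expanded string in the run of $\alpha a$.

An insertion may cut a run in two, as in Figure 1. This corresponds to the hardest case of [5], where a state is split and its transitions are redistributed. Here there is nothing to repair, because no transition has been defined yet.

| Strings expanded since the previous row | Runs of $T$ |
|---|---|
| ε | [**ε**] [a] [b] [c] |
| a, c, ad | [**ε**] [**a**] [b] [**c**] [**ad**, cd] |
| b | [**ε**] [**a**] [**b**] [**c**] [**ad**] [bd] [cd] |
| bd, cd, bdd | [**ε**] [**a**] [**b**] [**c**] [**ad**] [**bd**] [**cd**] [**bdd**, bddd] |

**Figure 1.** An execution for $\mathcal L=\{ad,cd\}\cup bd^*$, with expanded strings in bold. Inserting $bd$ separates $cd$ from $ad$, so $cd$ must be expanded too. The output has eight states. The state $bdd$ has a loop labeled $d$, because $bddd$ lies in its run.

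## 2 Preliminaries

Let $\Sigma$ be a finite alphabet, totally ordered by $\prec$. In the *co-lexicographic order* on $\Sigma^*$, the empty string $\epsilon$ is least, and $\alpha a\prec\beta b$ holds if either $a\prec b$, or $a=b$ and $\alpha\prec\beta$. We write $\lambda(\alpha)$ for the last letter of $\alpha$, with $\lambda(\epsilon)=\#\notin\Sigma$.

Transition functions are partial and extend to strings in the usual way. Throughout, $\mathcal D=(Q,\Sigma,\delta,q_0,F)$ is the minimum DFA of $\mathcal L$, given by adjacency lists. We disregard the trivial languages $\emptyset$ and $\{\epsilon\}$.

Let $P$ be the set of prefixes of words of $\mathcal L$, and put $q(\alpha)=\delta(q_0,\alpha)$. Every state of $\mathcal D$ can reach a final state, so $q(\alpha)$ is defined exactly when $\alpha\in P$. By the Myhill–Nerode theorem, for $\alpha,\beta\in P$,

$$q(\alpha)=q(\beta)\iff\{\gamma:\alpha\gamma\in\mathcal L\}=\{\gamma:\beta\gamma\in\mathcal L\}.\tag{MN}$$

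**Definition 3** (Wheeler DFA [10]). A DFA is *Wheeler* if its initial state is the only state that no transition enters, and its states have a total order, with the initial state first, in which all transitions $(u,a,u')$ and $(v,b,v')$ satisfy:

- **W1.** $a\prec b$ implies $u'<v'$.
- **W2.** $a=b$ and $u<v$ imply $u'\le v'$.

A WDFA is *minimum* if no WDFA for the same language has fewer states. The minimum WDFA is unique up to isomorphism [1], a fact that our proof also recovers.

We work on a word RAM in which a letter or a pointer fits in one word, and we read $\log x$ as $\max\{1,\log_2x\}$. Besides balanced search trees, we use one classical data structure.

**Theorem 4** (Order maintenance [8]; see also [6]). *A list can be maintained deterministically so that inserting a new item directly after a given item takes $O(1)$ amortized time, and deciding which of two given items comes first takes $O(1)$ time.*

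## 3 Formal Description of the Algorithm

The *color* of $\alpha\in P$ is the pair $(\lambda(\alpha),q(\alpha))$. Given a finite set $T\subseteq P$, list it in co-lexicographic order. A *run* of $T$ is a maximal block of consecutive strings of this list that have the same color.

Algorithm 1 maintains such a set $T$ together with the set $S$ of expanded strings. A run is *free* if it contains no string of $S$.

> **Algorithm 1.** *Input:* the minimum DFA $\mathcal D$ of $\mathcal L$.
>
> 1. $S:=\emptyset$ and $T:=\{\epsilon\}$
> 2. **while** some $\alpha\in T$ lies in a free run **do**
> 3. &emsp; add one such $\alpha$ to $S$
> 4. &emsp; **for each** letter $a$ with $\delta(q(\alpha),a)$ defined, insert $\alpha a$ into $T$
> 5. **for each** $\beta\in T$, let $\operatorname{rep}(\beta)$ be the string of $S$ in the run of $\beta$
> 6. **return** $\mathcal W=(S,\Sigma,\delta_w,\epsilon,S\cap\mathcal L)$, where $\delta_w(\alpha,a)=\operatorname{rep}(\alpha a)$ if $\alpha a\in P$, and $\delta_w(\alpha,a)$ is undefined otherwise

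The choice of $\alpha$ in Line 3 is arbitrary.

## 4 Analysis: Correctness, Completeness, and Runtime

We prove Theorem 2 by showing that Algorithm 1 halts on Wheeler languages (Lemma 7), that it returns $\mathcal D_w$ (Lemma 8), and that it can be run in $O(m_w\log m_w)$ time (Lemma 9). We begin with two observations about runs.

**Lemma 5** (Invariants). *Whenever Line 2 is reached:*

1. $S\subseteq T=\{\epsilon\}\cup\{\alpha a\in P:\alpha\in S,\ a\in\Sigma\}$;
2. *distinct strings of $S$ lie in distinct runs of $T$.*

*Proof.* Item 1 is immediate from Lines 1, 3 and 4. For Item 2, Line 3 takes its string from a run that has no string of $S$. Line 4 cannot merge runs: two strings lie in distinct runs exactly when the stretch of $T$ between them, ends included, contains two colors, and this stays true as $T$ grows. ∎

When the loop ends, every run therefore contains exactly one string of $S$, so Lines 5 and 6 are well defined.

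**Lemma 6** (Separation). *Let $\mathcal M$ be any WDFA for $\mathcal L$, and let $\mu(\alpha)$ be the state of $\mathcal M$ reached by $\alpha\in P$. If $\alpha$ and $\beta$ lie in distinct runs of a finite set $T\subseteq P$, then $\mu(\alpha)\ne\mu(\beta)$.*

*Proof.* First, $\alpha\prec\beta$ implies $\mu(\alpha)\le\mu(\beta)$ for all $\alpha,\beta\in P$. We use induction on $|\alpha|$. The claim holds for $\alpha=\epsilon$, since the initial state comes first. Otherwise, write $\alpha=\alpha'a$ and $\beta=\beta'b$. If $a\prec b$, apply W1. If $a=b$, then $\alpha'\prec\beta'$, so $\mu(\alpha')\le\mu(\beta')$ by induction, and the claim follows from determinism or W2.

Second, strings that reach the same state of $\mathcal M$ have the same color. They agree on $\lambda$ by W1 and because no transition enters the initial state. They agree on $q$ by (MN).

Now let $\alpha\prec\beta$ be strings of $T$ with $\mu(\alpha)=\mu(\beta)$. By the first fact, every string of $T$ between them reaches this same state. By the second, all these strings have one color. So $\alpha$ and $\beta$ lie in the same run. ∎

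### Completeness

**Lemma 7** (Completeness). *If $\mathcal L$ is Wheeler, Algorithm 1 halts.*

*Proof.* Fix a WDFA $\mathcal M$ for $\mathcal L$. By Lemmas 5 and 6, $\mu$ is injective on $S$, so $|S|$ never exceeds the number of states of $\mathcal M$. Every iteration adds a new string to $S$. ∎

### Correctness

**Lemma 8** (Correctness). *If Algorithm 1 halts, then $\mathcal W$ is a minimum WDFA for $\mathcal L$, and every minimum WDFA for $\mathcal L$ is isomorphic to $\mathcal W$.*

*Proof.* Runs are disjoint intervals of $T$, each of one color. Hence $\operatorname{rep}\colon T\to S$ is non-decreasing, preserves colors, and fixes every string of $S$.

*$\mathcal W$ is Wheeler.* Order $S$ by $\prec$. The first iteration puts $\epsilon$ in $S$, and $\epsilon$ is least. A transition labeled $a$ enters a string that ends in $a$. This gives W1 and shows that no transition enters $\epsilon$. By Lemma 5, every other state has the form $\alpha a$ with $\alpha\in S$, and so is entered from $\alpha$. For W2, consider $a$-transitions leaving $\alpha\prec\beta$. Then $\alpha a\prec\beta a$, and thus $\operatorname{rep}(\alpha a)\preceq\operatorname{rep}(\beta a)$.

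*$\mathcal W$ accepts $\mathcal L$.* For $\alpha\in S$, the transition $\delta_w(\alpha,a)$ is defined exactly when $\delta(q(\alpha),a)$ is, and then

$$q(\delta_w(\alpha,a))=q(\operatorname{rep}(\alpha a))=q(\alpha a)=\delta(q(\alpha),a).$$

Also, $q(\epsilon)=q_0$, and $\alpha$ is final in $\mathcal W$ exactly when $q(\alpha)\in F$. So on every input, $q$ maps the computation of $\mathcal W$ to that of $\mathcal D$, with the same outcome.

*$\mathcal W$ is minimum.* Let $\mathcal M$ be any WDFA for $\mathcal L$. By Lemmas 5 and 6, $\mu$ is injective on $S$, so $\mathcal M$ has at least $|S|$ states.

*Uniqueness.* Suppose that $\mathcal M$ has exactly $|S|$ states, so that $\mu$ maps $S$ bijectively onto them. Every $\beta\in T$ then reaches the same state as some string of $S$, and by Lemma 6 that string is $\operatorname{rep}(\beta)$. Moreover, every state of $\mathcal M$ is reached by a string of $P$, and so can reach a final state. Hence, for $\alpha\in S$, the state $\mu(\alpha)$ has an $a$-transition exactly when $\alpha a\in P$, and its target is

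$$\mu(\alpha a)=\mu(\operatorname{rep}(\alpha a))=\mu(\delta_w(\alpha,a)).$$

Finally, $\mu(\epsilon)$ is initial, and $\mu(\alpha)$ is final exactly when $\alpha\in\mathcal L$. Thus $\mu$ is an isomorphism from $\mathcal W$ to $\mathcal M$. ∎

In particular, the algorithm halts only if $\mathcal L$ is Wheeler.

### Runtime

**Lemma 9** (Runtime). *If $\mathcal L$ is Wheeler, Algorithm 1 can be implemented in $O(m_w\log m_w)$ time.*

*Proof.* By Lemma 5, the nonempty strings of the final set $T$ correspond bijectively to the transitions of $\mathcal W$. By Lemma 8 there are $m_w$ of them. Each string $\alpha a$ is inserted only once, when $\alpha$ is expanded. So Line 4 makes exactly $m_w$ insertions in total, and it finds their letters by scanning the adjacency list of $q(\alpha)$.

*Keeping $T$ sorted.* We store a string $\alpha a$ in constant space, as a pointer to $\alpha$, the letter $a$ and the state $q(\alpha a)$. We keep $T$ in sorted order both in a balanced search tree and in the list of Theorem 4. Two strings already in $T$ can thus be compared in $O(1)$ time.

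A new string $\alpha a$ can also be compared with any string of $T$ in $O(1)$ time. It is larger than $\epsilon$. To compare it with $\beta b$, compare $a$ with $b$ and, in case of a tie, $\alpha$ with $\beta$, both of which are already in $T$. We can therefore insert $\alpha a$ into the tree in $O(\log m_w)$ time, and then into the list directly after its predecessor.

*Testing whether a run is free.* We keep two more balanced search trees, one for $S$ and one for the set $H$ of first strings of runs. A string belongs to $H$ exactly when it is $\epsilon$ or its color differs from that of its predecessor in $T$. After an insertion into $T$, we need only recheck this for the new string and its successor.

Given $\alpha\in T$, find the last $h\preceq\alpha$ and the first $h'\succ\alpha$ in $H$, with $h'=\infty$ if there is none. The run of $\alpha$ is free exactly when $S$ has no string in $[h,h')$. This test takes three tree searches.

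*Finding a free run.* We keep a stack that contains at least one string of every free run. Initially it holds $\epsilon$. To execute Line 2, pop and test strings until one lies in a free run, and use it as $\alpha$. If the stack is exhausted first, no run is free and the loop ends. After Line 3, none of the strings just popped lies in a free run, so the stack still has the required property.

Whenever a string is inserted into $T$, push it together with its predecessor and its successor, if any. A run containing none of these strings was already a run before the insertion, so the property is again preserved. There are at most $3m_w+1$ pushes, and hence at most that many tests.

*Producing the output.* A scan of the runs of $T$ computes $\operatorname{rep}$ and numbers the states in Wheeler order. For each $\alpha a\in T$ we output the transition $(\alpha,a,\operatorname{rep}(\alpha a))$, and we mark $\alpha\in S$ as final if $q(\alpha)\in F$.

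In total there are $O(m_w)$ search-tree operations, each taking $O(\log m_w)$ time, and $O(m_w)$ further work. ∎

Lemmas 7, 8 and 9 prove Theorem 2.
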